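\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title[Entanglement annihilating Gaussian channels]
{Gaussian channels that annihilate entanglement\\ without breaking it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study products of $n$ bosonic attenuators or amplifiers acting on the Fock space $\F(\C^n)$. We show that, at a noise level strictly below the entanglement breaking threshold, such a product already maps every state, Gaussian or not, to a fully separable state. The least level with this property tends to the entanglement breaking threshold as $n\to\infty$.
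\end{abstract}

\maketitle

\section{Introduction}

This article is about the amount of local Gaussian noise needed to destroy all entanglement among $n$ bosonic modes. We describe the modes by the Fock space $\F(\C^n)=\F(\C)^{\otimes n}$ of entire functions, with inner product
$$\langle f,\psi\rangle=\pi^{-n}\int_{\C^n}f(z)\overline{\psi(z)}\,e^{-|z|^2}\,dz .$$
A state is \emph{fully separable} if it lies in the trace norm closed convex hull of the product states. For $\kappa>0$ and $\mu\ge\frac12|\kappa-1|$, let $\Phi_{\kappa,\mu}$ be the one-mode channel which acts on characteristic functions $\chi(\xi)=\tr(\varrho\, e^{i(\xi_1q+\xi_2p)})$, $[q,p]=i$, by
$$\chi(\xi)\longmapsto\chi(\sqrt\kappa\,\xi)\,e^{-\mu|\xi|^2/2}.$$
These are the attenuators ($\kappa<1$), the additive noise channels ($\kappa=1$) and the amplifiers ($\kappa>1$). We measure their noise by
$$\theta(\Phi_{\kappa,\mu})=\frac{4\mu^2-(\kappa-1)^2}{4\kappa}.$$
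A channel $\Phi$ is \emph{entanglement breaking} (EB) if all outputs of $\Phi\otimes\mathrm{id}$ are separable. Holevo \cite{Ho} proved that $\Phi_{\kappa,\mu}$ is EB if and only if $\mu\ge\frac12(\kappa+1)$, that is, $\theta\ge1$.

Following Morav\v{c}\'ikov\'a and Ziman \cite{MZ}, a channel on $n$ modes is \emph{entanglement annihilating} if all its outputs are fully separable. A one-mode channel $\Phi$ is \emph{$n$-locally entanglement annihilating} ($n$-LEA) if $\Phi^{\otimes n}$ is entanglement annihilating, and $\infty$-LEA if this holds for all $n$. Thus
\begin{equation}\label{chain}
\text{EB}\subset\infty\text{-LEA}\subset\dots\subset 3\text{-LEA}\subset 2\text{-LEA}.
\end{equation}
For finite dimensional results see \cite{MZ,FRZ,LH,MRW}.

Filippov and Ziman \cite{FZ} took up the problem of deciding which products of the channels $\Phi_{\kappa,\mu}$ annihilate entanglement, and solved it for $\Phi^{\otimes n}$ with \emph{Gaussian inputs}. In that setting the first inclusion in \eqref{chain} is strict and all the others are equalities. General inputs behave differently. Contrary to a conjecture in \cite{AGP}, non-Gaussian entanglement can be more robust \cite{SIS}, and by \cite[Corollary 4]{FZ} no channel with $\theta<\frac12$ is $n$-LEA for any $n\ge2$. Filippov and Termanova \cite{FT} extended this to unequal channels. In our notation, they showed that some entanglement survives $\Phi_1\otimes\Phi_2$ whenever $\theta(\Phi_1)+\theta(\Phi_2)<1$.

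For general inputs these works give only necessary conditions for annihilation. As far as we know, the only available sufficient condition, even for two modes, was that one of the factors be EB. In particular it was not known whether any inclusion in \eqref{chain} is strict for the channels $\Phi_{\kappa,\mu}$. Our main result settles this question.

\begin{thm}\label{main}
For every $n\ge2$ there is a number $\theta_n$ with $\frac12\le\theta_n<1$ such that $\Phi_{\kappa,\mu}$ is $n$-LEA if and only if $\theta(\Phi_{\kappa,\mu})\ge\theta_n$. More generally, $\Phi_{\kappa_1,\mu_1}\otimes\dots\otimes\Phi_{\kappa_n,\mu_n}$ maps every state to a fully separable state whenever $\theta(\Phi_{\kappa_j,\mu_j})\ge\theta_n$ for all $j$.
\end{thm}

The substance of the theorem is the inequality $\theta_n<1$. We do not determine the value of $\theta_n$. Its dependence on $n$ cannot be removed.

\begin{thm}\label{limit}
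The sequence $\theta_n$ is nondecreasing and tends to $1$. Hence $\Phi_{\kappa,\mu}$ is $\infty$-LEA if and only if it is EB.
\end{thm}

So for arbitrary inputs the first inclusion in \eqref{chain} is an equality, and infinitely many of the others are strict. This is the reverse of what happens for Gaussian inputs.

In finite dimensions one can produce such examples by perturbation, since the separable states have interior points. Here they have none \cite{CH}. Nor can one split off a separable part of the Gaussian Choi state, because an entangled Gaussian state dominates no nonzero separable operator \cite{SvL}. We use function theory instead. By means of complexified Weyl operators, the expectation of an entanglement witness in an output state becomes an integral $\int h(g)e^{-a|g|^2}dg$, where $a\to0$ as $\theta\to1$. We show that the negative part of $h$ carries only a fraction $O(\sqrt a)$ of the total mass.

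The reason is a rigidity of the kind found in Hardy's uncertainty principle. Two entire functions of order at most two whose product is bounded and nonzero have the form $e^{P}$ and $ce^{-P}$, with $P$ quadratic. We prove a quantitative version by improving $P$ from large scales to small ones, as in Schauder theory \cite{Ca}. The coefficients of $P$ may drift without bound during this process. We keep them bounded by applying complex metaplectic operators which act on each mode separately.

Section \ref{prelim} reduces the problem to an integral inequality and describes the symmetries of that inequality. Section \ref{local} contains the estimates at a single scale. In Section \ref{threshold} we iterate them and prove both theorems.

\section{Preliminaries}\label{prelim}

We write $z\cdot w=\sum z_jw_j$. The polydisc and the ball of radius $\rho$ about $0$ in $\C^n$ are $\Delta_\rho$ and $B_\rho$. Unless stated otherwise, $C$ and $c$ denote positive constants which depend only on $n$ and may change from line to line. The letter $\xi$ stands for a standard Gaussian vector in $\R^n$, and $h^-=\max(-h,0)$.

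\subsection{Block positive kernels}
A \emph{kernel} is a function $W(z,z')$ on $\C^n\times\C^n$ which is entire in $(z,\bar z')$. It is \emph{block positive} if
$$\iint W(z,z')\,dm(z)\,\overline{dm(z')}\ge0$$
for every product $m=m_1\otimes\dots\otimes m_n$ of compactly supported complex measures on $\C$. Such a kernel is Hermitian. Every continuous functional on the entire functions of one variable is given by a compactly supported measure. This yields the following facts about a block positive $W$.

\begin{itemize}
\item[(B1)] Let $T$ be a tensor product of continuous operators on entire functions of one variable. Let $T[W]$ be its action on kernels, so that $\psi(z)\overline{\psi'(z')}$ goes to $T\psi(z)\overline{T\psi'(z')}$. Then $T[W]$ is block positive.
\item[(B2)] $W(z,z)$ is nonnegative and subharmonic in each $z_j$. If $z$ and $z'$ differ in at most one coordinate, then $|W(z,z')|^2\le W(z,z)W(z',z')$.
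\end{itemize}
For (B2), test $W$ against $\delta_z$, $\partial_j\delta_z$ and linear combinations of $\delta_z$ and $\delta_{z'}$.

A polynomial kernel is the kernel of an operator on $\F(\C^n)$ with a finite matrix in the monomial basis. We denote this operator by $W$ too. It is block positive exactly when its expectation in every product vector is nonnegative. A state $\varrho$ is fully separable if and only if
\begin{equation}\label{witness}
\tr(W\varrho)\ge0\quad\text{for all block positive polynomial kernels }W .
\end{equation}
Indeed, by finite dimensional duality \eqref{witness} makes the compression of $\varrho$ to the polynomials of degree at most $k$ in each variable fully separable. These compressions converge to $\varrho$ in trace norm. The converse is clear.

\subsection{Complexified Weyl operators}
For $g=(w,t)\in\C^n\times\C^n$ put $x=w+t$ and $y=\bar w-\bar t$, so that $|g|^2=\frac12(|x|^2+|y|^2)$. Define
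$$T_gf(z)=e^{y\cdot z+x\cdot y/2}f(z+x),\qquad
\Theta_g(z)=\pi^{-n}e^{-|z-w|^2+i\Im(t\cdot(2\bar z-\bar w))},$$
and
$$V(f,\psi)(g)=\int_{\C^n}f(z)\overline{\psi(z)}\,\Theta_g(z)\,dz .$$
We have $T_g=e^{-x\cdot y/2}e^{x\cdot\partial}e^{y\cdot z}$, and the adjoint of $\partial_j$ is multiplication by $z_j$. Hence for entire $f,\psi=O(e^{|z|^2/4})$,
\begin{equation}\label{coef}
V(f,\psi)(g)=e^{-|g|^2/2}\langle T_gf,\psi\rangle .
\end{equation}

A \emph{pair} $(f,W)$ consists of an entire function $f$ and a block positive kernel $W$. It is \emph{elementary} if $f$ is an exponential polynomial and $W$ is a finite sum of terms $\psi(z)\overline{\psi'(z')}$ with exponential polynomials $\psi,\psi'$. To an elementary pair we attach the real function
\begin{equation}\label{defh}
h(g)=\iint f(z)\overline{f(z')}\;\overline{W(z,z')}\,\Theta_g(z)\overline{\Theta_g(z')}\,dz\,dz',
\end{equation}
which we also call elementary. It grows at most exponentially. The term $\psi(z)\overline{\psi'(z')}$ contributes $V(f,\psi)\overline{V(f,\psi')}$ to $h$.

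\begin{lem}\label{tilt}
If $h$ is elementary, so is $e^{\Lambda(g)}h(g+g_0)$, for every $g_0$ and every real affine function $\Lambda$.
\end{lem}

\begin{proof}
With $[g,g']=x\cdot y'-y\cdot x'$ we have $T_gT_{g'}=e^{[g,g']/2}T_{g+g'}$. The adjoint $T_g^*$ is the operator of the same form with $(x,y)$ replaced by $(\bar y,\bar x)$. By (B1) the pair $(T_{g_1}f,T_{g_2}^*[W])$ is elementary. If $g_1+g_2=g_0$, then by \eqref{coef} its function is a positive multiple of
$$e^{\Re[g,g_1-g_2]+|g+g_0|^2-|g|^2}\,h(g+g_0).$$
The real form $\Re[\cdot,\cdot]$ is nondegenerate, so $g_1-g_2$ can be chosen to produce any linear part in the exponent.
\end{proof}

\subsection{Reduction to an integral inequality}

\begin{lem}\label{reduce}
Let $\theta>0$, and let $\Phi_j=\Phi_{\kappa_j,\mu_j}$ satisfy $\theta(\Phi_j)=\theta$ for $1\le j\le n$. Whether $\Phi_1\otimes\dots\otimes\Phi_n$ is entanglement annihilating depends only on $\theta$ and $n$, and the set $I_n$ of those $\theta$ for which it is so is closed in $(0,\infty)$. If $a>0$ and
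\begin{equation}\label{goal}
\int_{\C^{2n}}h(g)\,e^{-a|g|^2}\,dg\ge0\quad\text{for all elementary }h,
\end{equation}
then $\big(\frac{2+2a}{2+2a+a^2}\big)^2\in I_n$.
\end{lem}

\begin{proof}
By convexity, continuity and \eqref{witness}, the product $\Psi=\bigotimes\Phi_j$ is entanglement annihilating if and only if $\tr\big(W\Psi(|f\rangle\langle f|)\big)\ge0$ for all pairs of polynomials $(f,W)$.

Take one mode and $f=e^{uz}$, $f'=e^{u'z}$, $\psi=e^{\bar vz}$, $\psi'=e^{\bar v'z}$. The channel $\Phi_{\kappa,\mu}$ sends the coherent state of amplitude $u$ to the thermal state of mean photon number $\nu=\mu+\frac12(\kappa-1)$, displaced by $\sqrt\kappa\,u$. Polarising, we find that $\langle\Phi_{\kappa,\mu}(|f\rangle\langle f'|)\psi',\psi\rangle$ is a positive multiple of
\begin{equation}\label{gen}
\exp\big(\gamma_1u\bar u'+\gamma_2v\bar v'+\gamma_3(uv+\bar u'\bar v')\big),
\end{equation}
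with $(\gamma_1,\gamma_2,\gamma_3)=(1+\nu)^{-1}(1+\nu-\kappa,\nu,\sqrt\kappa)$. This is the generating function of the matrix of the channel, and $\gamma_1\gamma_2/\gamma_3^2=\theta$. Positive dilations of $(u,u')$ and of $(v,v')$ turn the coefficients into $(\sqrt\theta,\sqrt\theta,1)$. They amount to dilations of the variables of $f$ and of $W$, which permute the pairs of polynomials. After this normalisation the quantity to be tested is a polynomial in $\sqrt\theta$ for each pair. This proves the first two assertions.

Next, \eqref{coef} gives
$$V(f,\psi)\overline{V(f',\psi')}=\exp\big(uv+\bar u'\bar v'+w(u+\bar v')+\bar w(v+\bar u')+t(u-\bar v')+\bar t(\bar u'-v)-2|t|^2\big).$$
Its integral against $e^{-a|g|^2}$ is a positive multiple of \eqref{gen} with
$$\gamma_1=\gamma_2=\frac1a+\frac1{2+a},\qquad\gamma_3=1+\frac1a-\frac1{2+a}.$$
Here $\gamma_1/\gamma_3=(2+2a)/(2+2a+a^2)$. The same dilations prove the last assertion.
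\end{proof}

\subsection{The operators \texorpdfstring{$M_d$}{Md}}
Let $\B$ be the compact set of complex symmetric $n\times n$ matrices $\beta$ with
$$\det(I+\beta^*\beta)\le(2+n^2)^n,$$
and let $b=\max_{\B}\|\beta\|$. We call a complex diagonal matrix $d$ \emph{small} if $\|d\|\le d_0:=1/(16(b+1))$. For small $d$ put $k=(I+d\bar d)^{1/2}$ and
\begin{equation}\label{defM}
M_df(z)=(\det k)^{1/2}\,e^{z\cdot dz/2}\;\E f\big(kz+\bar d^{1/2}\xi\big).
\end{equation}
This is a product of one-mode metaplectic operators (see \cite{Fo}), continued analytically to $SU(2)\subset SL(2,\C)$.

Let $P(z)=P(0)+\lambda\cdot z+\frac12z\cdot\beta z$ with $\beta$ symmetric and $\|\beta\|<b+1$. Put $A=(I-\bar d\beta)^{-1}$ and
$$\beta^d=d+k\beta Ak,\qquad
P^d(z)=P(0)+\tfrac12\lambda\cdot A\bar d\lambda+\lambda\cdot Akz+\tfrac12z\cdot\beta^dz .$$
A Gaussian integration gives $M_de^P=(\det kA)^{1/2}e^{P^d}$. Differentiating in $\lambda$, we get for every polynomial $p$
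\begin{equation}\label{action}
M_{\pm d}(e^{\pm P}p)=e^{\pm P^d}p_\pm,\qquad
p_\pm(z)=(\det kA)^{1/2}\,\E\,p\big(Akz+A\bar d\lambda+R_\pm\xi\big).
\end{equation}
Here $R_\pm R_\pm^T=\pm A\bar d$. By the Takagi factorisation we may take $\|R_\pm\|^2=\|A\bar d\|\le1$. Note also that $\|Ak\|\le2$.

\begin{lem}\label{cov}
For small $d$ there is a real orthogonal map $\sigma_d$ of $\C^{2n}$ such that, for all $P$ as above and all polynomials $p,q$,
$$V\big(e^{P^d}p_+,e^{-P^d}q_-\big)(\sigma_dg)=V\big(e^Pp,e^{-P}q\big)(g).$$
\end{lem}

\begin{proof}
Both integrals converge absolutely, since $e^P\overline{e^{-P}}=e^{2i\Im P}$ has modulus one. Let $\sigma_d$ be given by the unitary map $(x,y)\mapsto k^{-1}(x+\bar dy,\,y-dx)$. We have
$$M_de^{u\cdot z}=(\det k)^{1/2}\exp\big(\tfrac12z\cdot dz+u\cdot kz+\tfrac12u\cdot\bar du\big).$$
Comparison of exponents gives $M_dT_gf=T_{\sigma_dg}M_df$ for $f=e^{u\cdot z}$. In one variable,
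$$\frac1\pi\int_\C e^{dz^2/2-\bar d\bar z^2/2+kuz+kv\bar z-|z|^2}\,dz=k^{-1}e^{uv-\bar du^2/2+dv^2/2},$$
so $\langle M_df,M_{-d}\psi\rangle=\langle f,\psi\rangle$ for exponentials $f,\psi$. By \eqref{coef},
$$V(M_df,M_{-d}\psi)(\sigma_dg)=V(f,\psi)(g)$$
for exponentials. Now $e^{z\cdot\beta z/2+u\cdot z}=\E\,e^{(u+R\xi)\cdot z}$ when $RR^T=\beta$. Hence Fubini's theorem and differentiation in the linear parameters prove the lemma for $\beta$ near $0$. Both sides are real analytic in $\beta$ on the connected set $\|\beta\|<b+1$, so the identity holds throughout.
\end{proof}

\begin{lem}\label{steer}
There is $\delta_0>0$ with the following property. For every $\beta\in\B$ there is a small $d$ such that all symmetric matrices within distance $\delta_0$ of $\beta^d$ belong to $\B$.
\end{lem}

\begin{proof}
We have
$$\begin{pmatrix}I\\ \beta^d\end{pmatrix}
=\begin{pmatrix}k^{-1}&-k^{-1}\bar d\\ k^{-1}d&k^{-1}\end{pmatrix}\begin{pmatrix}I\\ \beta\end{pmatrix}Ak,$$
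and the square block matrix is unitary. Hence
$$\det\big(I+(\beta^d)^*\beta^d\big)=\frac{\prod_j(1+|d_j|^2)}{|\det(I-\bar d\beta)|^2}\,\det(I+\beta^*\beta).$$
By continuity and compactness it is enough to find, for each $\beta\in\B$, a small $d$ for which the left side is less than $(2+n^2)^n$. If $d=0$ does not work, then $\|\beta\|>n$, so some entry satisfies $|\beta_{ij}|>1$. We make the fraction less than one. If some $\beta_{ll}\ne0$, take only $d_l\neq0$, with $\bar d_l\beta_{ll}<0$ and $|d_l|$ sufficiently small. Otherwise $i\ne j$. Take only $d_i,d_j\ne0$, of modulus $d_0$, with $\bar d_i\bar d_j\beta_{ij}^2<0$. The fraction is then $(1+d_0^2)^2/(1+d_0^2|\beta_{ij}|^2)^2$.
\end{proof}

\section{Estimates at a single scale}\label{local}

Throughout this section $\rho\ge1$, and $P$ is a polynomial of degree at most two with Hessian $\beta\in\B$.

\subsection{Truncated transforms}
Let $V_\rho$ be defined like $V$, with the integral restricted to $\Delta_\rho$. For fixed $w$ it is a Fourier transform in $t$, and Plancherel's theorem reads
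\begin{equation}\label{planch}
\int|V_\rho(f,\psi)(w,t)|^2\,dt=\int_{\Delta_\rho}|f\psi|^2\,e^{-2|z-w|^2}\,dz .
\end{equation}
Let $M_d^\rho$ be defined by \eqref{defM}, with the expectation restricted to the event $\max_j|\xi_j|\le\rho$. This operator acts on all entire functions and is still a tensor product.

\begin{lem}\label{scalar}
There is $\eta\in(0,\frac18]$, depending only on $n$, with the following properties. Let $f=e^P\phi$ and $\psi=e^{-P}\chi$, where $\phi,\chi$ are entire and bounded by $1$ on $\Delta_\rho$.
\begin{itemize}
\item[(i)] If $|w|\le\eta\rho$ and $\tau\ge0$, then
$$\int_{|\bar t-\nabla P(w)|\ge\tau}|V_\rho(f,\psi)(w,t)|^2\,dt\le C\big(e^{-c\tau^2}+e^{-c\rho^2}\big).$$
\item[(ii)] Let $|\nabla P(0)|\le\eta\rho$, let $d$ be small, and put $f'=M^\rho_df$, $\psi'=M^\rho_{-d}\psi$. Then $f'e^{-P^d}$ and $\psi'e^{P^d}$ are bounded by $C$ on $\Delta_{2\eta\rho}$, and
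$$|V_{\eta\rho}(f',\psi')(\sigma_dg)-V_\rho(f,\psi)(g)|\le Ce^{-c\rho^2}\qquad(|g|\le\eta\rho/2).$$
\item[(iii)] If $|w|\le\rho/2$, then
$$\big\|V_\rho(f,\psi)(w,\cdot)-\phi(w)\overline{\chi(w)}\,V_\rho(e^P,e^{-P})(w,\cdot)\big\|_2\le C/\rho .$$
\end{itemize}
\end{lem}

\begin{proof}
Let $\eps=1/200$, and let $p,q$ be the Taylor polynomials of $\phi,\chi$ of degree $m=\lfloor\eps\rho^2/8\rfloor$. Then
\begin{equation}\label{taylor}
|p(z)-\phi(z)\one_{\Delta_\rho}(z)|\le3e^{\eps|z|^2-\eps\rho^2/16}\qquad(z\in\C^n),
\end{equation}
and likewise for $q$. To see this, put $r=\max|z_j|/\rho$. The homogeneous part of $\phi$ of degree $j$ has modulus at most $r^j$. For $r\le\frac12$ the left side of \eqref{taylor} is therefore at most $2^{-m}$. For $r>\frac12$ it is at most $3(2r)^m\le3e^{\eps|z|^2/2}$, and $|z|^2>\rho^2/4$.

If $|w|\le\rho/8$, the right side of \eqref{taylor} is at most $3e^{2\eps|z-w|^2-\eps\rho^2/32}$. Consequently
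\begin{equation}\label{model}
V_\rho(f,\psi)(w,\cdot)-V(e^Pp,e^{-P}q)(w,\cdot)=O(e^{-c\rho^2})\quad\text{in }L^2\text{ and in }L^\infty,
\end{equation}
and $|p(w+\zeta)|,|q(w+\zeta)|\le Ce^{2\eps|\zeta|^2}$.

(i) Up to a factor of constant modulus, $V(e^Pp,e^{-P}q)(w,t)$ is the Fourier transform on $\C^n=\R^{2n}$ of
$$F(\zeta)=p(w+\zeta)\overline{q(w+\zeta)}\,e^{-|\zeta|^2+i\Im(\zeta\cdot\beta\zeta)}$$
at a frequency of length $2|\bar t-\nabla P(w)|$. The entire extension of $F$ to the complexification of $\R^{2n}$ satisfies $|F(\zeta+i\zeta')|\le Ce^{-|\zeta|^2/2+C|\zeta'|^2}$. A shift of the contour bounds the Fourier transform by $Ce^{-c|\bar t-\nabla P(w)|^2}$. Together with \eqref{model} this gives (i).

(ii) We may assume $P(0)=0$. Let $z\in\Delta_{2\eta\rho}$ and $Z=kz+\bar d^{1/2}\xi$. Since $|Z|^2\le4|z|^2+2d_0|\xi|^2$, the choice of $d_0$ gives
$$|P(Z)|+\eps|Z|^2+|z\cdot dz|+|P^d(z)|\le C\eta^2\rho^2+|\xi|^2/8,$$
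with $C$ independent of $\eta$. On the event $E=\{\max|\xi_j|\le\rho\}$ we have $Z\in\Delta_\rho$. By \eqref{taylor},
$$|\phi(Z)\one_E-p(Z)|\le3e^{\eps|Z|^2-\eps\rho^2/16}+e^{(|\xi|^2-\rho^2)/8}.$$
Multiply by $|e^{P(Z)+z\cdot dz/2-P^d(z)}|$, take expectations and use \eqref{action}. For sufficiently small $\eta$ we obtain
\begin{equation}\label{close}
|f'e^{-P^d}-p_+|\le Ce^{-\eps\rho^2/32}\quad\text{on }\Delta_{2\eta\rho}.
\end{equation}
The argument of $p$ in \eqref{action} has squared length at most $3(4|z|^2+\eta^2\rho^2+|\xi|^2)$. Thus, again for small $\eta$, \eqref{taylor} gives
$$|p_+(z)|\le C+Ce^{12\eps|z|^2-\eps\rho^2/32}\qquad(z\in\C^n).$$
We now fix $\eta$ so small that this implies $|p_+|\le C$ on $\Delta_{2\eta\rho}$, and $|p_+(z)|\le Ce^{24\eps|z-w'|^2}$ for all $z$ whenever $|w'|\le\eta\rho/2$. The same estimates hold for $\psi'$ and $q_-$. The first assertion of (ii) follows.

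Let $g'=\sigma_dg=(w',t')$, so that $|w'|\le\eta\rho/2$. Then
$$|V_{\eta\rho}(f',\psi')(g')-V(e^{P^d}p_+,e^{-P^d}q_-)(g')|\le Ce^{-c\rho^2}.$$
Indeed, inside $\Delta_{\eta\rho}$ we use \eqref{close}. Outside it we have $|z-w'|\ge\eta\rho/2$ and $|p_+q_-|\le Ce^{|z-w'|^2/4}$. Lemma \ref{cov} and \eqref{model} complete the proof of (ii).

(iii) By the Schwarz lemma, $|\phi(z)-\phi(w)|\le4|z-w|/\rho$ on $\Delta_\rho$, and likewise for $\chi$. Apply Plancherel's theorem.
\end{proof}

For any pair $(f,W)$, let $h_\rho$ be given by \eqref{defh} with both integrals restricted to $\Delta_\rho$, and put
$$\|f,W\|_{P,\rho}=\sup_{z\in\Delta_{2\rho}}\big|f(z)e^{-P(z)}\big|^2\ \sup_{z,z'\in\Delta_{2\rho}}\big|W(z,z')e^{P(z)+\overline{P(z')}}\big| .$$
This number bounds $|f(z)f(z')W(z,z')|$ on $\Delta_{2\rho}\times\Delta_{2\rho}$.

\begin{prop}\label{pairs}
Let $(f,W)$ be a pair and $N=\|f,W\|_{P,\rho}$. Then
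\begin{equation}\label{marginal}
\int h_\rho(w,t)\,dt=\int_{\Delta_\rho}|f(z)|^2W(z,z)\,e^{-2|z-w|^2}\,dz,
\end{equation}
and the following statements hold.
\begin{itemize}
\item[(i)] If $|w|\le\eta\rho$, then $\int_{|\bar t-\nabla P(w)|\ge\tau}|h_\rho(w,t)|\,dt\le CN(e^{-c\tau^2}+e^{-c\rho^2})$.
\item[(ii)] If $|\nabla P(0)|\le\eta\rho$ and $d$ is small, then $(f',W')=(M_d^\rho f,M_{-d}^\rho[W])$ is a pair with $\|f',W'\|_{P^d,\eta\rho}\le CN$. Its function $h'_{\eta\rho}$ satisfies
$$|h'_{\eta\rho}(\sigma_dg)-h_\rho(g)|\le CNe^{-c\rho^2}\qquad(|g|\le\eta\rho/2).$$
\item[(iii)] If $|w|\le\rho/2$, then $\int h_\rho^-(w,t)\,dt\le CN/\rho$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $f\ne0$. After moving a constant from $f$ to $W$, we have $f=e^P\phi$ with $\sup_{\Delta_{2\rho}}|\phi|=1$. Put $\psi_\alpha=e^{-P}(z/\rho)^\alpha$. By Cauchy's estimates,
$$W(z,z')=\sum_{\alpha,\alpha'}c_{\alpha\alpha'}\psi_\alpha(z)\overline{\psi_{\alpha'}(z')},\qquad\sum|c_{\alpha\alpha'}|\le4^nN .$$
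Hence $h_\rho=\sum\bar c_{\alpha\alpha'}V_\rho(f,\psi_\alpha)\overline{V_\rho(f,\psi_{\alpha'})}$. Each $V_\rho(f,\psi_\alpha)(w,\cdot)$ has norm at most $C$ in $L^2$ and in $L^\infty$. Now \eqref{marginal} follows by polarising \eqref{planch}, while (i) and (ii) follow by applying Lemma \ref{scalar} term by term. The kernel $W'$ is block positive by (B1). Finally, by Lemma \ref{scalar}(iii), $h_\rho(w,\cdot)$ lies within $CN/\rho$ in $L^1$ of the nonnegative function $|f(w)|^2W(w,w)\,|V_\rho(e^P,e^{-P})(w,\cdot)|^2$.
\end{proof}

\subsection{A factorisation lemma}
The next lemma turns a bound on the product $|f(z)|^2W(z,z)$ into bounds on its factors. The first step of the proof is Bernstein's classical argument for separately analytic functions; see \cite{JP}.

\begin{lem}\label{factor}
Let $(f,W)$ be a pair, $r>0$ and $S,s\ge0$. Suppose that $\|f,W\|_{P,r}\le e^S$ and that $|f(z)|^2W(z,z)\le e^s$ on $\Delta_r$. Then there is a polynomial $Q$ of degree at most two, whose Hessian has norm at most $CS/r^2$, such that
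$$\|f,W\|_{P+Q,\omega r}\le C\exp(s+CS\omega^3)\qquad(0<\omega\le c).$$
\end{lem}

\begin{proof}
The kernel $G(z,z')=f(z)\overline{f(z')}W(z,z')$ is block positive by (B1). Write $z_j=\frac r3(u_j+iv_j)$ and $\bar z_j'=\frac r3(u_j-iv_j)$. Then $G$ is an entire function of $(u,v)\in\C^{2n}$, and real $(u,v)$ correspond to $z=z'$. Let $E_\varkappa$ be the filled ellipse with foci $\pm1$ and sum of semiaxes $\varkappa$. By (B2), $|G|\le e^s$ when one of the $2n$ variables lies in $E_2$ and the others lie in $[-1,1]$. The Chebyshev coefficient of $G$ with index $\alpha\in\mathbb N^{2n}$ therefore has modulus at most
$$4^ne^s2^{-\max\alpha_i}\le4^ne^s2^{-|\alpha|/(2n)}.$$
The $j$th Chebyshev polynomial is bounded by $\varkappa^j$ on $E_\varkappa$. So $|G|\le Ce^s$ when all variables lie in $E_\varkappa$ with $\varkappa=2^{1/(4n)}$. Thus, for some $R=cr\le r$ and $s'=s+C$,
$$|G|\le e^{s'}\quad\text{on }\overline{B_R}\times\overline{B_R}.$$

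Put $\phi=fe^{-P}$ and $\Omega=We^{P(z)+\overline{P(z')}}$. We may assume $f\neq0$, and normalise so that $|\phi|\le1$ and $|\Omega|\le e^S$ on these balls. The function $\varphi=\max(\log|\phi|,-S)$ is continuous and subharmonic, and
$$\varphi(z)+\varphi(z')+\log|\Omega(z,z')|\le s'.$$
Let $H$ be the harmonic function in $B_R$ which equals $\varphi$ on the boundary. Then $-S\le H\le0$. The maximum principle, applied in $z$ and in $z'$, gives
$$\log|\phi|\le H,\qquad\log|\Omega(z,z')|\le s'-H(z)-H(z').$$
On $B_{R/2}$, Taylor's formula and the interior estimates for harmonic functions give
$$H=\Re Q+L+O(S|z|^3/R^3).$$
Here $Q$ is as in the statement and $L$ is a Hermitian form of trace zero.

It remains to remove $L$. Suppose that $\Upsilon$ is plurisubharmonic and $\Upsilon\le\pm L+\gamma$ on $B_{(1+\sqrt n)\delta}$, where $\gamma$ is a constant. The traceless form $\pm L$ has a unit eigenvector $e$ with eigenvalue at most $-\|L\|/n$. For $z\in B_\delta$, averaging over the circle $z+\sqrt n\,\delta e^{i\vartheta}e$ yields
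$$\Upsilon(z)\le\pm L(z)-\|L\|\delta^2+\gamma\le\gamma .$$
Take $\delta=2\sqrt n\,\omega r$, with $\omega$ so small that $(1+\sqrt n)\delta\le R/2$. Apply this observation to $\log|\phi|-\Re Q$, and then in each of $z,z'$ to $\log|\Omega|+\Re Q(z)+\Re Q(z')$. For $z,z'\in\Delta_{2\omega r}$ these functions are at most $CS\omega^3$ and $s'+CS\omega^3$, respectively.
\end{proof}

\section{The annihilation threshold}\label{threshold}

\subsection{The negative part of \texorpdfstring{$h$}{h}}
The following estimate is uniform over all elementary pairs, whatever their degrees.

\begin{prop}\label{key}
There are $a_0>0$ and $C_0$, depending only on $n$, such that for $0<a\le a_0$ and every elementary $h$,
$$\int_{|g|^2\le1/a}h^-(g)\,dg\le C_0\sqrt a\int|h(g)|\,e^{-a|g|^2}\,dg .$$
\end{prop}

\begin{proof}
We may assume $h\ne0$ and normalise so that $\int|h|e^{-a|g|^2}dg=a^{-n}$. We shall choose constants $\ell,\omega,K,a_0$, in this order, each depending only on $n$. The constants $C,c$ below may depend on $\ell$, but not on $\omega$, $K$ or $a_0$.

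Call a radius $\rho$ \emph{good} if there are a pair $(f,W)$, a polynomial $P$ of degree at most two with Hessian in $\B$, and a real orthogonal map $U$ of $\C^{2n}$ such that
\begin{align}
\|f,W\|_{P,\rho}&\le e^{Ka\rho^2},\label{good1}\\
|h(Ug)-h_\rho(g)|&\le e^{-\rho^2/8}\qquad(|g|\le\rho/2).\label{good2}
\end{align}
Here $h_\rho$ belongs to $(f,W)$, which need not be the pair defining $h$.

All sufficiently large radii are good. Indeed, take the pair defining $h$, with $P=0$ and $U=I$. It has exponential type, so the left sides of \eqref{good1} and \eqref{good2} are at most $e^{O(\rho)}$ and $e^{O(\rho)-\rho^2/5}$, with implied constants depending on the pair.

\medskip
\noindent\textbf{Claim.} \emph{If $\rho\ge a^{-1/2}$ is good with $|\nabla P(0)|\le\ell\rho$, then $\omega\ell\rho$ is good.}

\medskip
\emph{Step 1: moving the Hessian into the interior of $\B$.} We take $\ell\le\eta/2$. Choose $d$ by Lemma \ref{steer}, and let $(f',W')$ be the pair of Proposition \ref{pairs}(ii). Put $U'=U\sigma_d^{-1}$. Since $a\rho^2\ge1$, with $S=(K+C)a\rho^2$ we have
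\begin{equation}\label{step1}
\|f',W'\|_{P^d,\eta\rho}\le e^S,\qquad|h(U'g)-h'_{\eta\rho}(g)|\le Ce^{S-c\rho^2}\quad(|g|\le\eta\rho/2).
\end{equation}

\emph{Step 2: a bound on the diagonal.} Put $r=\ell\rho$ and $G(z)=|f'(z)|^2W'(z,z)$. For $w\in\Delta_{3r}$ we have $|w|+|\nabla P^d(w)|\le C'\ell\rho$, where $C'$ does not depend on $\ell$. Fix $\ell$ so small that $C'\ell\le\eta^2$. If $w\in\Delta_{3r}$ and $|\bar t-\nabla P^d(w)|\le\eta\rho/4$, then $|(w,t)|\le\eta\rho/2$, so \eqref{step1} applies. The remaining $t$ are covered by Proposition \ref{pairs}(i) at radius $\eta\rho$.

For small $a_0$ we have $r\ge1$. Since $G\ge0$, \eqref{marginal} gives
\begin{align*}
\int_{\Delta_{2r}}G\,dz&\le C\int_{\Delta_{3r}}\int h'_{\eta\rho}(w,t)\,dt\,dw\\
&\le C\int_{|g|\le\rho}|h|\,dg+C\rho^{4n}e^{S-c\rho^2}\le Ca^{-n}e^{a\rho^2}+1 .
\end{align*}
The last inequality holds once $a_0$ is small in terms of $K$, because $\rho\ge a_0^{-1/2}$. By (B2), $G$ is subharmonic in each variable. Therefore, on $\Delta_r$,
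$$G\le C(ar^2)^{-n}e^{a\rho^2}\le e^{Ca\rho^2}.$$
The constant in this bound does not depend on $K$.

\emph{Step 3: the new polynomial.} Lemma \ref{factor} supplies $Q$ such that, with $\rho'=\omega r$,
$$\log\|f',W'\|_{P^d+Q,\rho'}\le(C+CK\omega^3)\,a\rho^2 .$$
Fix $\omega$ small enough for that lemma to apply, with $C\omega\le\ell^2/2$ for the constant just displayed, and with $(\omega\ell)^2\le c$ for the constant in \eqref{step1}. Then fix $K$ so that $C\le K(\omega\ell)^2/2$. The right side is now at most $Ka\rho'^2$, which is \eqref{good1} at radius $\rho'$. The Hessian of $Q$ has norm at most $C(K+C)a$. This is less than $\delta_0$ if $a_0$ is small, so the Hessian of $P^d+Q$ lies in $\B$.

If $|w|\le\rho'/2$ and $z\notin\Delta_{\rho'}$, then $|z-w|\ge\rho'/2$. The first bound in \eqref{step1} therefore gives $|h'_{\rho'}-h'_{\eta\rho}|\le Ce^{S-\rho'^2/5}$ for $|g|\le\rho'/2$. With the second bound, we get
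$$|h(U'g)-h'_{\rho'}(g)|\le Ce^{S-\rho'^2/5}\le e^{-\rho'^2/8}\qquad(|g|\le\rho'/2),$$
provided $a_0$ is small. This is \eqref{good2}, and the claim is proved.

\medskip
Put $L=2(1+b)/\ell$ and $\rho_j=La^{-1/2}(\omega\ell)^{-j}$ for $j\ge0$. Start from a large $j$ and apply the claim as long as possible. One of two things happens.

\emph{Some $\rho=\rho_j$ is good with $|\nabla P(0)|>\ell\rho$.} On the ball $|g|\le a^{-1/2}$ we then have $|w|\le\eta\rho$ and
$$|\bar t-\nabla P(w)|\ge\ell\rho-(1+b)a^{-1/2}\ge\ell\rho/2 .$$
This ball is invariant under $U$. By Proposition \ref{pairs}(i), \eqref{good1} and \eqref{good2},
$$\int_{|g|^2\le1/a}|h|\,dg\le C\rho^{4n}e^{Ka\rho^2-c\rho^2}\le1$$
for small $a_0$.

\emph{The radius $\rho_0$ is good.} Then Proposition \ref{pairs}(iii), \eqref{good1} and \eqref{good2} give
$$\int_{|g|^2\le1/a}h^-\,dg\le Ca^{-n}e^{KL^2}\rho_0^{-1}+Ca^{-2n}e^{-\rho_0^2/8}.$$

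In both cases the integral of $h^-$ over the ball is at most $C_0a^{-n+1/2}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $h$ be elementary, $0<a\le a_0/2$, and $F(g)=h(g)e^{-a|g|^2}$. By Lemma \ref{tilt}, $F(g+g_0)e^{a|g|^2}$ is elementary for every $g_0$. Proposition \ref{key}, with $2a$ in place of $a$, yields
$$\int_{|g|^2\le1/(2a)}F^-(g+g_0)\,dg\le C\sqrt a\int|F(g+g_0)|\,e^{-a|g|^2}\,dg .$$
Integrate over $g_0\in\C^{2n}$. The volume of the ball and the integral of the Gaussian are both constant multiples of $a^{-2n}$. Hence
$$\int F^-\le C\sqrt a\int|F| .$$
Fix $a$ with $C\sqrt a\le\frac12$. Then $\int F=\int|F|-2\int F^-\ge0$, which is \eqref{goal}. By Lemma \ref{reduce}, the set $I_n$ contains a number less than $1$.

For $\mu\ge\mu'\ge\frac12|\kappa-1|$ we have $\Phi_{\kappa,\mu}=\Phi_{1,\mu-\mu'}\circ\Phi_{\kappa,\mu'}$, and products of one-mode channels preserve full separability. So if $\theta\in I_n$, every product with $\theta(\Phi_{\kappa_j,\mu_j})\ge\theta$ for all $j$ is entanglement annihilating. By \cite[Corollary 4]{FZ}, no channel with $\mu<\frac12\sqrt{\kappa^2+1}$, that is, with $\theta<\frac12$, is $n$-LEA. As $I_n$ is closed, it follows that $I_n=[\theta_n,\infty)$ with $\frac12\le\theta_n<1$.
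\end{proof}

The second theorem comes from a standard purification argument \cite{BB}, which we carry out with the concatenated repetition codes of Shor \cite{Sh}. Distillation is used in a similar way in \cite{MRW}.

\begin{proof}[\bf Proof of Theorem \ref{limit}]
Discarding a mode shows that $\theta_n\le\theta_{n+1}$. It remains to show that a channel $\Phi=\Phi_{\kappa,\mu}$ with $0<\theta<1$ fails to be $n$-LEA for some $n$.

Restrict $\Phi\otimes\Phi$ to the qubit spanned by $z_1,z_2$, and compress its output to the same space. By \eqref{gen}, the resulting map is a positive multiple of $\varrho\mapsto\varrho+\theta\tr(\varrho)I$. This is the Pauli map with weights
$$(p_I,p_X,p_Y,p_Z)=(1+\theta/2,\ \theta/2,\ \theta/2,\ \theta/2).$$
Encode a qubit in the $m$-fold repetition code, apply $m$ copies of a Pauli map, and compress to the code. The result is the Pauli map in which $p_I\pm p_Z$ and $p_X\pm p_Y$ have been raised to the power $m$. In our case its weights are $\frac12(R+1,\theta^m,\theta^m,R-1)$, where $R=(1+\theta)^m$.

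Now use the $l$-fold repetition code in the conjugate basis, which raises $p_I\pm p_X$ and $p_Z\pm p_Y$ to the power $l$. Take $l=\lceil R\theta^{-m/2}\rceil$. As $m\to\infty$, the final weights satisfy
$$\frac{p_I-p_X}{p_I+p_X}=\Big(1-\frac{2\theta^m}{R+1+\theta^m}\Big)^l\to1,\qquad
\frac{p_Z+p_Y}{p_I+p_X}=\Big(1-\frac{2}{R+1+\theta^m}\Big)^l\to0 .$$
So the normalised map tends to the identity. For large $m$, applying it to both halves of a Bell state leaves an entangled state. That state is obtained from an output of $\Phi^{\otimes4ml}$ by compressing two groups of $2ml$ modes separately. Hence this output is not fully separable.
\end{proof}

\end{document}
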